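\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\un}{{\rm Id}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\hH}{\widehat H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{A Short Proof of the Nonlinear Quantum\\ Adiabatic Approximation}
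\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We give a short proof of the adiabatic theorem of Fermanian-Kammerer and Joye for Hamiltonians that depend on finitely many coordinates of the state. Once an explicit corrector is subtracted, the rescaled error solves an equation with a single singular term, and this term does not affect the norms of its spectral components. An elementary integral inequality then bounds the error, without any propagator, parallel transport or linear adiabatic theorem. The same argument treats matrices, bounded operators and unbounded operators. It gives explicit smallness conditions on the nonlinearity and, in the unbounded case, does not require growing gaps. An example shows that the approximation is in general only local in time.

\medskip

\noindent{\bf Keywords}: Nonlinear adiabatic theorem, nonlinear eigenvectors, Riesz projectors.

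\section{Introduction}

Let $\cH$ be a separable Hilbert space with a distinguished orthonormal basis $\{e_j\}$. Let $H(t,x)$ be a smooth family of self-adjoint operators on $\cH$, indexed by $(t,x)\in\cT\times\cX^p$, where $\cT$ and $\cX$ are open intervals containing $[0,1]$. Writing $v_j=\bra e_j|v\ket$ and $[v]=(|v_1|^2,\dots,|v_p|^2)$, we study the limit $\eps\to0$ in
\begin{equation}\label{nl}
i\eps\,\partial_t v^\eps(t)=H\big(t,[v^\eps(t)]\big)\,v^\eps(t),\qquad \|v^\eps(0)\|=1 .
\end{equation}
Fermanian-Kammerer and Joye \cite{FJ} showed that a solution issued from a nonlinear eigenvector follows this eigenvector for times of order one, up to a dynamical phase and an error $O(\eps)$. Our purpose is to reach their theorem by a shorter and more elementary route.

\medskip

When $H$ does not depend on $x$, this is the adiabatic theorem of Born and Fock \cite{BF} and Kato \cite{K1}, later refined into full expansions \cite{N} and carried over to non-self-adjoint generators \cite{J,AFGG}. Nonlinear versions are known for nonlinearities that vanish with $\eps$ \cite{CF,S}, and in situations where dispersive estimates are available \cite{GG,FG}. Recently, Bachmann and Schraven \cite{BS} treated the ground state of the trapped Gross--Pitaevskii equation by means of its coercive energy. Their method does not give the theorem of \cite{FJ}, since (\ref{nl}) need not derive from an energy and the eigenvalue need not be the lowest one.

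\medskip

The only proof of that theorem we know of is thus the original one. It linearises (\ref{nl}), constructs the propagator of the resulting non-self-adjoint operator $F(t)$, proves an adiabatic theorem for this propagator by parallel transport, and inserts the outcome in Duhamel's formula. The spectrum of $F(t)$ is analysed with a Weinstein--Aronszajn determinant. For unbounded operators, it also calls on generation theorems, Dyson series and the theory of Riesz bases. We need none of these tools. Beyond calculus and the contraction principle, we use only the basic properties of Riesz projectors \cite[\S I.4.6, \S III.6]{K2}.

\medskip

The individual ingredients have precedents. From \cite{FJ} we keep the change of gauge, the operator $F(t)$, the idea of locating its eigenvalues by perturbation and symmetry, and a closing continuity argument. Our corrector is taken from the first order of the linear adiabatic expansion \cite{N,AFGG}. Subtracting a slow approximate solution and diagonalising the fast linear part is classical for highly oscillatory differential equations \cite{Kr,Sc}, and Gronwall's inequality is used in \cite{HL} for linear non-Hermitian systems with real spectrum. The integration by parts that controls the phase is the one used for the Gross--Pitaevskii equation in \cite[\S3.1, Step~2]{BS}. Our contribution is to show that these devices suffice.

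\subsection{Setup and main result}

We write $\bar v=\sum_j\bar v_je_j$ and define $\Re v$ and $\Im v$ accordingly. An operator is {\it real} if it commutes with $v\mapsto\bar v$. A dot stands for $\partial_t$, and $\partial_j=\partial_{x_j}$. The following hypotheses are imposed on $\cT\times\cX^p$.

\begin{enumerate}
\item[{\bf H$_0$}] The operator $H(t,x)$ is bounded, self-adjoint and real, and is a $C^\infty$ function of $(t,x)$ in norm.
\item[{\bf H$_1$}] $\|\partial_jH(t,x)\|\le\delta$ for $1\le j\le p$.
\item[{\bf H$_2$}] $H(t,x)$ has a simple eigenvalue $\lambda(t,x)$, continuous in $(t,x)$, at distance at least $g>0$ from the rest of its spectrum.
\end{enumerate}
In \cite{FJ} the spectrum of a bounded $H(t,x)$ is in addition a finite set. Under {\bf H$_0$}, equation (\ref{nl}) is a smooth differential equation that preserves the norm, and it has a unique solution on $\cT$.

\begin{prop}\label{prop:omega}
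Assume {\bf H$_0$}, {\bf H$_1$}, {\bf H$_2$} and $\delta<g/2$. There is a smooth family of real unit vectors $\omega(t)$, $t\in\cT$, such that
\begin{equation}\label{eig}
H(t,[\omega(t)])\,\omega(t)=\lambda(t,[\omega(t)])\,\omega(t).
\end{equation}
For each $t$, any unit solution of (\ref{eig}) is a multiple of $\omega(t)$.
\end{prop}

Being real and normalised, $\omega$ satisfies $\bra\omega|\dot\omega\ket=0$. It is therefore the {\it instantaneous nonlinear eigenvector} of \cite{FJ}, which is defined up to a constant phase. Such a phase merely multiplies the solution of (\ref{nl}) issued from $\omega(0)$.

We say that {\it the adiabatic approximation holds} if there are a neighbourhood $\cT_0$ of $0$ and a constant $C$, both independent of $\eps$, such that the solution of (\ref{nl}) with $v^\eps(0)=\omega(0)$ satisfies
\begin{equation}\label{adia}
\Big\|v^\eps(t)-\e^{-\frac i\eps\int_0^t\lambda(s,[\omega(s)])\,ds}\,\omega(t)\Big\|\le C\eps,\qquad t\in\cT_0,\quad 0<\eps\le1 .
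\end{equation}
Fix a compact interval $I\subset\cT$ with $0$ in its interior. The first statement concerns matrices and uses one more hypothesis.

\begin{enumerate}
\item[{\bf S}] There is $\gamma>0$ such that, for $(t,x)\in I\times[0,1]^p$, the spectrum of $H(t,x)$ consists of simple eigenvalues $\lambda_k(t,x)$, and the numbers $|\lambda_k(t,x)-\lambda(t,x)|$ differ pairwise by at least $\gamma$.
\end{enumerate}

\begin{thm}\label{thm:matrix}
Let $\cH=\C^N$. Under {\bf H$_0$}, {\bf H$_1$}, {\bf H$_2$} and {\bf S}, with $\delta<\min(g/2,\gamma/4)$, the adiabatic approximation holds.
\end{thm}

\begin{rem}
In \cite{FJ} the eigenvalues are assumed simple, with $\sigma(H-\lambda)\cap\sigma(\lambda-H)=\{0\}$. This gives {\bf S} by compactness. The condition ``$\delta$ small enough'' of \cite{FJ} also refers to the gaps $g$ and $\gamma$, through the perturbation arguments of Sections 2.2 and 3.2 there.
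\end{rem}

To state the main theorem, put $\hH=H-\lambda$ and introduce the real operators
\begin{equation}\label{AK}
A(t)=\hH(t,[\omega(t)]),\qquad
K(t)=2\sum_{j=1}^p\omega_j(t)\,\big|\partial_j\hH(t,[\omega(t)])\,\omega(t)\big\ket\big\bra e_j\big| .
\end{equation}
The linearised operator of \cite{FJ} acts on $\cH\times\cH$ and reads
\begin{equation}\label{F}
F=F_0+G,\qquad F_0=\begin{pmatrix}A&0\\0&-A\end{pmatrix},\qquad
G=\frac12\begin{pmatrix}K&K\\-K&-K\end{pmatrix}.
\end{equation}
(The one attached in \cite{FJ} to $\e^{i\alpha}\omega$ is conjugate to $F$ by ${\rm diag}(\e^{i\alpha},\e^{-i\alpha})$.)

\begin{thm}\label{thm:main}
Assume {\bf H$_0$}, {\bf H$_1$}, {\bf H$_2$} and $\delta<g/2$. Suppose that, for $t\in I$, the operator $F(t)$ is semisimple with a fixed number of distinct eigenvalues, all real, so that its spectral decomposition is
\begin{equation}\label{dec}
F(t)=\sum_{n=1}^m\ell_n(t)\,\PP_n(t),\qquad \ell_1(t)<\dots<\ell_m(t).
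\end{equation}
Then the adiabatic approximation holds.
\end{thm}

The hypothesis of \cite{FJ}, semisimplicity with real eigenvalues of constant multiplicity, is used there in the same form (\ref{dec}). The idea of our proof is as follows. After a change of gauge, we write the solution as $\omega+\eps(\eta+u)$ with $A\eta=i\dot\omega$. The corrector $\eta$ is purely imaginary, so that the nonlinearity does not see it at first order. As a result $U=(u,\bar u)$ obeys
\[
i\dot U=\eps^{-1}FU+O(1+\|U\|^2).
\]
On each component $\PP_nU$ the singular term only rotates the phase. Hence $\eps$ disappears when we take norms.

\subsection{Extension to unbounded operators}

We now replace {\bf H$_0$} by the following hypothesis.
\begin{enumerate}
\item[{\bf R}] $H(t,x)=H_0+W(t,x)$, where $H_0$ is real and self-adjoint with domain $\cD$, and the family $W$ satisfies {\bf H$_0$}.
\end{enumerate}
It suffices that $W$ be strongly $C^\infty$, since this implies smoothness in norm by the uniform boundedness principle. A {\it weak solution} of (\ref{nl}) is a family of unit vectors such that $i\eps\partial_t\bra\chi|v^\eps\ket=\bra H(t,[v^\eps])\chi|v^\eps\ket$ for all $\chi\in\cD$.

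\begin{thm}\label{thm:unb}
\begin{enumerate}
\item Under {\bf R}, every unit vector is the initial value of a unique weak solution on $\cT$.
\item If moreover {\bf H$_1$}, {\bf H$_2$} and {\bf S} hold with $\delta<\min(g/2,\gamma/16)$, then the conclusion of Proposition~\ref{prop:omega} and the adiabatic approximation hold.
\end{enumerate}
\end{thm}

This contains the unbounded theorem of \cite{FJ}. There, $H_0\ge0$ has simple eigenvalues whose $k$-th gap is at least $c_0k^\alpha$ with $\alpha>1/2$, the operator $W$ is small, and $\sigma(\hH)\cap\sigma(-\hH)=\{0\}$. The eigenvalues of $H$ are then simple and uniformly separated, which gives {\bf H$_2$}. Only finitely many lie below $\lambda$, so {\bf S} again follows by compactness. As Theorem~\ref{thm:unb} does not ask the gaps to grow, it also applies to the ground state of a weakly perturbed one-dimensional harmonic oscillator.

\subsection{Time of validity of the approximation}

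The theorems of \cite{FJ} are stated on a neighbourhood $\cT_0$ of $0$, of unspecified size, on which $\omega$ has been constructed. Their proof restricts time further, by a bound independent of $\eps$ (the condition $4ab\tau\le1$ at the end of \cite[\S3.1]{FJ}). This is the meaning we gave to (\ref{adia}). The restriction cannot be removed: one may not take for $\cT_0$ an arbitrary interval on which $\omega$ exists and the hypotheses hold.

\begin{prop}\label{prop:local}
For every $\delta\in(0,1/8)$ there is a Hamiltonian on $\C^3$ which satisfies the hypotheses of Theorems~\ref{thm:matrix} and~\ref{thm:main} for every $I$, with $g=\gamma=1/2$, and for which the left side of (\ref{adia}) fails to be $O(\eps)$ at some fixed time $t\in(0,1/2]$.
\end{prop}

A sufficient condition for $\cT_0=I$ is given in Remark~\ref{rem:global}.

\subsection{Organisation of the paper}

Section~\ref{sec:eig} constructs $\omega$. Section~\ref{sec:bdd} proves Theorem~\ref{thm:main} and deduces Theorem~\ref{thm:matrix}. Section~\ref{sec:unb} supplies what must be added for unbounded operators. The Appendix, on which nothing else depends, proves Proposition~\ref{prop:local}.

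\section{Instantaneous nonlinear eigenvectors}\label{sec:eig}

We prove Proposition~\ref{prop:omega}. By {\bf H$_2$} and the Riesz formula, $\lambda(t,x)$ and its rank one eigenprojector are smooth. The projector is real, so its range contains a real unit vector $\varphi(t,x)$, which is unique up to sign and can locally be chosen smooth. Differentiating $\hH\varphi=0$ gives
\[
(\partial_jH-\partial_j\lambda)\,\varphi=-\hH\,\partial_j\varphi .
\]
The right side is orthogonal to $\varphi$. The left side is therefore the projection of $(\partial_jH)\varphi$ onto $\varphi^\perp$. As $\partial_j\varphi\perp\varphi$, we obtain
\begin{equation}\label{hf}
(\partial_j\hH)\varphi\perp\varphi,\qquad \|(\partial_j\hH)\varphi\|\le\delta,\qquad \|\partial_j\varphi\|\le\delta/g .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_{k\le p}|\partial_j(\varphi_k^2)|\le2\delta/g<1$. Hence $x\mapsto[\varphi(t,x)]$ is a contraction of $[0,1]^p$ for the $\ell^1$ distance. Its unique fixed point $x(t)$ is smooth by the implicit function theorem. We set $\omega(t)=\varphi(t,x(t))$, choosing the sign continuously along $\cT$. Conversely, if a unit vector $\tilde\omega$ solves (\ref{eig}), it is a multiple of $\varphi(t,[\tilde\omega])$. Then $[\tilde\omega]$ is a fixed point and must equal $x(t)$. \qed

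From (\ref{AK}), (\ref{hf}) and the Cauchy--Schwarz inequality we also get
\begin{equation}\label{Kbound}
{\rm Ran}\,A\subset\omega^\perp,\qquad {\rm Ran}\,K\subset\omega^\perp,\qquad \|G\|=\|K\|\le2\delta .
\end{equation}
Let $P=|\omega\ket\bra\omega|$. The operator $A+P$ is invertible, and its inverse has norm at most $1/g$ on $\omega^\perp$. Thus $\|(A+P)^{-1}K\|\le2\delta/g<1$, and $A+P+K$ is invertible too. Both inverses are real and smooth in $t$.

\section{The case of bounded operators}\label{sec:bdd}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

{\bf Step 1: the corrector.} The unit vector $w(t)=\e^{\frac i\eps\int_0^t\lambda(s,[v^\eps(s)])ds}\,v^\eps(t)$ has $[w]=[v^\eps]$ and solves
\begin{equation}\label{w}
i\eps\dot w=\hH(t,[w])\,w,\qquad w(0)=\omega(0).
\end{equation}
Put $h=w-\omega$. The entries of $[w]-[\omega]$ are $2\omega_j\Re h_j+|h_j|^2$, and its $\ell^1$ norm is at most $(\|w\|+\|\omega\|)\|h\|=2\|h\|$. Let $\kappa$ bound the first and second $x$-derivatives of $\hH$ on $I\times[0,1]^p$. Since $A\omega=0$, Taylor's formula gives
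\begin{equation}\label{taylor}
\big\|\hH(t,[w])\,w-Ah-K\Re h\big\|\le5\kappa\|h\|^2 .
\end{equation}
Define
\[
\eta=i(A+P)^{-1}\dot\omega,\qquad h=\eps(\eta+u).
\]
The vector $\eta$ is smooth and independent of $\eps$. Because $\dot\omega$ is real and orthogonal to $\omega$, we have $\Re\eta=0$ and $A\eta=i\dot\omega$. The term $i\eps\dot\omega$ thus cancels from (\ref{w}), which becomes
\begin{equation}\label{u}
i\dot u=\eps^{-1}(Au+K\Re u)+r,\qquad \|r\|\le\|\dot\eta\|+5\kappa\|\eta+u\|^2,\qquad u(0)=-\eta(0).
\end{equation}
In terms of $U=(u,\bar u)$ and $R=(r,-\bar r)$, this is $i\dot U=\eps^{-1}FU+R$.

\medskip

\noindent{\bf Step 2: $u$ stays bounded.} Surround the $m$ eigenvalues of $F(t_0)$ by small disjoint circles. For $t$ near $t_0$, each circle still encloses some spectrum, hence exactly one eigenvalue. The Riesz formula then shows that the $\PP_n$ and $\ell_n$ are smooth. As $\sum_n\PP_n=\un$ is a finite sum, there is a constant $M$ such that, for $t\in I$ and $X\in\cH\times\cH$,
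\begin{equation}\label{frame}
M^{-2}\|X\|^2\le\sum_n\|\PP_nX\|^2\le M^2\|X\|^2,\qquad \sum_n\|\dot\PP_nX\|^2\le M^2\|X\|^2 .
\end{equation}
From $\PP_nF=\ell_n\PP_n$ we get
\begin{equation}\label{comp}
\partial_t\Big(\e^{\frac i\eps\int_0^t\ell_n}\,\PP_nU\Big)=\e^{\frac i\eps\int_0^t\ell_n}\big(\dot\PP_nU-i\PP_nR\big).
\end{equation}
The exponentials have modulus one, since $\ell_n$ is real. Integrate from $s$ to $t$ and take the $\ell^2$ norm in $n$. Minkowski's inequality and (\ref{frame}) yield
\[
\|U(t)\|\le M^2\|U(s)\|+M^2\,\Big|\int_s^t\big(\|U\|+\|R\|\big)\Big| .
\]
By the bound on $r$, the continuous function $y=1+\|U\|$ therefore satisfies
\begin{equation}\label{y}
y(t)\le C_0\,y(s)+C_0\,\Big|\int_s^t(y+\kappa y^2)\Big|,\qquad s,t\in I,
\end{equation}
where $C_0\ge1$ depends only on $M$, $\sup_I\|\eta\|$ and $\sup_I\|\dot\eta\|$. If $y$ reaches the value $2C_0y(s)$, and $t$ is the time nearest to $s$ at which it does, (\ref{y}) gives $1\le4C_0^2(1+\kappa)\,y(s)\,|t-s|$. Consequently, for $s,t\in I$,
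\begin{equation}\label{boot}
y(t)\le2C_0\,y(s)\qquad\mbox{whenever}\qquad |t-s|\le\big(4C_0^2(1+\kappa)\,y(s)\big)^{-1}.
\end{equation}
Take $s=0$. Since $y(0)$ does not depend on $\eps$, we conclude that $u=O(1)$, $r=O(1)$ and $w-\omega=O(\eps)$, uniformly on an interval $\cT_0$ around $0$ that does not depend on $\eps$.

\medskip

\noindent{\bf Step 3: the phase.} The left side of (\ref{adia}) equals $\|\e^{-i\theta}w-\omega\|$, where
\[
\theta(t)=\frac1\eps\int_0^t\big(\lambda(s,[w(s)])-\lambda(s,[\omega(s)])\big)\,ds .
\]
It remains to see that $\theta=O(\eps)$ on $\cT_0$. As $\Re h=\eps\Re u$, Taylor's formula gives
\[
\dot\theta=\bra\beta|\Re u\ket+O(\eps),\qquad \beta=2\sum_{j=1}^p\partial_j\lambda(t,[\omega])\,\omega_je_j .
\]
The identity $\|\omega+h\|=1$ reads $2\bra\omega|\Re h\ket=-\|h\|^2$, so that $P\Re u=O(\eps)$. Taking the real part of (\ref{u}), we find
\[
-\eps\Im\dot u=(A+P+K)\Re u+O(\eps).
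\]
Pair this with the smooth real vector $\zeta$ defined by $(A+P+K)^*\zeta=\beta$. We obtain $\partial_t\big(\theta+\eps\bra\zeta|\Im u\ket\big)=O(\eps)$. Since $\theta(0)=0$ and $u=O(1)$, it follows that $\theta=O(\eps)$. \qed

\begin{rem}\label{rem:global}
i) As long as $\kappa y\le1$, Gronwall's inequality applied to (\ref{y}) gives $y(t)\le C_0y(0)\e^{2C_0|t|}$. Hence (\ref{adia}) holds on all of $I$ if $\kappa\,C_0\,y(0)\,\e^{2C_0|I|}<1$.\\
ii) On $\cT_0$ we have $\dot w=O(1)$, by (\ref{w}) and (\ref{taylor}), and $\dot\theta=O(1)$. The error in (\ref{adia}) is thus $O(\min(|t|,\eps))$, as in \cite{FJ}.\\
iii) The change of gauge by itself leads to (\ref{adia}) with $\lambda(s,[v^\eps(s)])$ in the exponent, and the bound $w-\omega=O(\eps)$ only gives $\theta=O(1)$. Step 3 is therefore needed to reach the stated phase, although it is not spelled out in \cite{FJ}.
\end{rem}

\subsection{Spectral analysis of $F(t)$ and proof of Theorem~\ref{thm:matrix}}\label{sec:spec}

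Under {\bf S}, label the distinct eigenvalues $\mu_n(t)$ of $F_0(t)$ increasingly by consecutive integers, with $\mu_0=0$, and let $\Pi_n(t)$ be the orthogonal eigenprojectors. Then $\mu_{n+1}-\mu_n\ge\gamma$, the rank of $\Pi_0$ is two, and every other $\Pi_n$ has rank one. Let $\Gamma_n$ be the circle with centre $\mu_n$ and radius $\gamma/2$.

\begin{lem}\label{lem:spec}
If $\delta<\gamma/4$, the projector $\PP_n=\frac1{2\pi i}\oint_{\Gamma_n}(z-F)^{-1}dz$ is well defined and has the same rank as $\Pi_n$. Moreover, $\PP_nF=\ell_n\PP_n$ for a real number $\ell_n$ inside $\Gamma_n$.
\end{lem}

\proof
On $\Gamma_n$ we have $\|(z-F_0)^{-1}G\|\le4\delta/\gamma<1$ by (\ref{Kbound}). The Riesz projector of $F_0+sG$ is thus defined and continuous for $s\in[0,1]$, and its rank is constant.

For $n\ne0$, the circle $\Gamma_n$ encloses a single, simple eigenvalue $\ell_n$ of $F$. The entries of $F$ are real operators, so $\bar\ell_n$ is also an eigenvalue inside $\Gamma_n$. Hence $\ell_n\in\R$.

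By (\ref{Kbound}), $F^*$ annihilates $(\omega,0)$ and $(0,\omega)$. These vectors lie in the range of $\PP_0^*$, which is the Riesz projector of $F^*$ for $\Gamma_0$, and they span this range since it has dimension two. So $F^*\PP_0^*=0$, which is the claim for $n=0$ with $\ell_0=0$. \qed

When $\cH=\C^N$, the ranks of the $\PP_n$ add up to $2N$. After relabelling, (\ref{dec}) holds with $m=2N-1$, and Theorem~\ref{thm:matrix} follows from Theorem~\ref{thm:main}. \qed

\section{Generalization to unbounded operators}\label{sec:unb}

\subsection{Proof of Theorem~\ref{thm:unb} (1)}

A weak solution $v$ is weakly continuous and has constant norm, so it is continuous. It may be tested against any family $\chi(t)\in\cD$ that is differentiable in $\cH$:
\begin{equation}\label{test}
i\eps\,\partial_t\bra\chi|v\ket=i\eps\bra\dot\chi|v\ket+\bra H(t,[v])\chi|v\ket .
\end{equation}
To see this, write the increment of $\bra\chi|v\ket$ as $\bra\chi(t')-\chi(t)|v(t')\ket+\bra\chi(t)|v(t')-v(t)\ket$. Now take $\chi(t)=\e^{-itH_0/\eps}\chi_0$ with $\chi_0\in\cD$, integrate in time and use the density of $\cD$. We find that $\phi=\e^{itH_0/\eps}v$ solves
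\[
i\eps\dot\phi=\e^{itH_0/\eps}\,W\big(t,[\e^{-itH_0/\eps}\phi]\big)\,\e^{-itH_0/\eps}\phi .
\]
Conversely, a unit solution $\phi$ of this equation yields a weak solution, as one sees by differentiating $\bra\e^{itH_0/\eps}\chi_0|\phi\ket$. The right side is continuous, and it is Lipschitz in $\phi$ near the unit sphere, locally uniformly in $t$. The equation preserves $\|\phi\|$. The Cauchy--Lipschitz theorem thus provides a unique solution on $\cT$. \qed

\subsection{The spectral projectors of $F(t)$}

Section~\ref{sec:eig} remains valid under {\bf R}. Indeed, the resolvent of $H$ is smooth in norm. Moreover, $H_0\varphi=(\lambda-W)\varphi$ is smooth and $H_0$ is closed, so $\varphi$ is smooth in the graph norm and $\hH\varphi=0$ may be differentiated.

Lemma~\ref{lem:spec} holds on $\cD\times\cD$ with the same proof. The operators $F_0(t)$ and $F(t)$ vary only through bounded smooth terms. Hence the $\mu_n$ are continuous, $\Gamma_n$ may be kept fixed locally in $t$, and the $\PP_n$ and $\ell_n$ are smooth. The one new point is that there may be infinitely many of them. We handle this with an estimate of a kind familiar from the theory of Riesz bases \cite{K2,AM,MS}, which is quickly proved directly.

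\begin{lem}\label{lem:frame}
If $\delta<\gamma/16$, then (\ref{frame}) holds.
\end{lem}

\proof
Fix $t$ and $X$, and let $d_n=\sup_{z\in\Gamma_n}\|(z-F_0)^{-1}X\|$. For $z\in\Gamma_n$ we have $|z-\mu_k|\ge\gamma\,\big||n-k|-\frac12\big|$. The spectral theorem gives
\[
\sum_nd_n^2\le\frac1{\gamma^2}\sum_k\|\Pi_kX\|^2\sum_n\frac1{(|n-k|-\frac12)^2}\le\frac{4+\pi^2}{\gamma^2}\,\|X\|^2\le\frac{16}{\gamma^2}\,\|X\|^2 .
\]
On $\Gamma_n$ we have $(z-F)^{-1}=\big(\un-(z-F_0)^{-1}G\big)^{-1}(z-F_0)^{-1}$, where the first factor has norm at most $2$. Thus $\|(z-F)^{-1}\|\le4/\gamma$ and $\|(z-F)^{-1}X\|\le2d_n$. The formulas
\begin{align*}
\PP_n-\Pi_n&=\frac1{2\pi i}\oint_{\Gamma_n}(z-F)^{-1}G\,(z-F_0)^{-1}dz,\\
\dot\PP_n&=\frac1{2\pi i}\oint_{\Gamma_n}(z-F)^{-1}\dot F\,(z-F)^{-1}dz
\end{align*}
then give $\|(\PP_n-\Pi_n)X\|\le4\delta\,d_n$ and $\|\dot\PP_nX\|\le4\|\dot F\|\,d_n$. Since $\sum_n\|\Pi_nX\|^2=\|X\|^2$, we obtain
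\[
\Big|\Big(\sum_n\|\PP_nX\|^2\Big)^{1/2}-\|X\|\Big|\le\frac{16\delta}\gamma\|X\|,\qquad
\Big(\sum_n\|\dot\PP_nX\|^2\Big)^{1/2}\le\frac{16\|\dot F\|}\gamma\|X\| .
\]
This proves (\ref{frame}), because $16\delta<\gamma$ and $\|\dot F\|$ is bounded on $I$. \qed

\subsection{Proof of Theorem~\ref{thm:unb} (2)}

We go through Section~\ref{sec:proof} again. In Step 1, $\hH(t,x)-A(t)$ is bounded and smooth, and $\omega$ and $\eta$ are smooth and belong to $\cD$. So (\ref{u}) holds in the weak sense, with a continuous $r$ obeying the same bound. As in (\ref{test}), it may be tested against differentiable families of vectors in $\cD$.

In Step 2, test the equation for $U$ against $\PP_n(t)^*X$, for a fixed $X\in\cH\times\cH$. This vector lies in $\cD\times\cD$, and $F^*\PP_n^*=\ell_n\PP_n^*$. As $X$ is arbitrary, we get the integrated form of (\ref{comp}). With Lemma~\ref{lem:frame}, the bounds (\ref{y}) and (\ref{boot}) follow as before.

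In Step 3, equation (\ref{u}) is only tested against $\zeta=(A+P+K^*)^{-1}\beta$, which is smooth and belongs to $\cD$. This proves (\ref{adia}). \qed

\appendix
\section{Appendix}

We prove Proposition~\ref{prop:local}. The mechanism is an explosive $1:2$ resonance, as in Cherry's classical example \cite{Ch}.

Take $\cH=\C^3$, $p=3$ and $\cT=\cX=(-1,2)$. Let $(f_0,f_1,f_2)$ be a real orthonormal frame such that
\[
f_0(0)=\tfrac1{\sqrt3}(1,1,1),\qquad \dot f_0=-\tfrac1{10}(f_1+2f_2),\qquad \dot f_k=\tfrac k{10}f_0\quad(k=1,2).
\]
Set $\omega=f_0$. On $\cT$ we have $\|\omega(t)-\omega(0)\|\le1/\sqrt5<1/\sqrt3$, so the coordinates $\omega_j$ stay away from zero. For $k=1,2$, the functions
\[
\xi_k(t,x)=\sum_{j=1}^3\frac{\bra e_j|f_k\ket}{2\omega_j}\,(x_j-\omega_j^2)
\]
satisfy $\xi_k(t,[\omega+h])=\Re\bra f_k|h\ket+O(\|h\|^2)$. Choose $\psi\in C_c^\infty(\R^2,\R)$ equal to $1$ near $0$, and for $\nu>0$ define
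\begin{align*}
q&=80\,\psi(\xi_1/\nu,\xi_2/\nu)\,(\xi_1^2f_2-\xi_1\xi_2f_1),\\
H&=|f_1\ket\bra f_1|+2|f_2\ket\bra f_2|+|q\ket\bra f_0|+|f_0\ket\bra q| .
\end{align*}
We have $q=O(\nu^2)$ and $\partial_jq=O(\nu)$. Fix $\nu$ so small that {\bf H$_1$} holds with the given $\delta$, and that {\bf H$_2$} and {\bf S} hold for the lowest eigenvalue with $g=\gamma=1/2$. Both $q$ and $\partial_jq$ vanish at $x=[\omega]$. Hence $\omega$ is the nonlinear eigenvector, and
\[
\lambda(t,[\omega])=0,\qquad K=0,\qquad \eta=-\tfrac i{10}(f_1+f_2).
\]
In particular $F=F_0$ is self-adjoint with eigenvalues $0,\pm1,\pm2$, and (\ref{dec}) holds on $\cT$.

Since $H$ and $\hH$ agree to first order at $x=[\omega]$, Steps 1 and 2 apply without any change of gauge to $v^\eps=\omega+\eps(\eta+u)$. Suppose that the left side of (\ref{adia}) is $O(\eps)$ for each fixed $t\in[0,1/2]$. Then $u(t)$ is bounded in $\eps$ for each such $t$. By (\ref{boot}) and compactness, $u$ is bounded uniformly on $[0,1/2]$. With $a_k=\Re\bra f_k|u\ket$ we have $\xi_k(t,[v^\eps])=\eps a_k+O(\eps^2)$, and for small $\eps$ equation (\ref{nl}) becomes
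\[
i\dot u=\eps^{-1}Au-\tfrac3{10}f_0+80\,(a_1^2f_2-a_1a_2f_1)+O(\eps).
\]
The functions $z_k=\e^{ikt/\eps}\bra f_k|u\ket$, $k=0,1,2$, and their derivatives are therefore uniformly bounded. We have $a_k=\Re(\e^{-ikt/\eps}z_k)$ and
\[
i\dot z_1=\e^{it/\eps}\big(\tfrac i{10}z_0-80\,a_1a_2\big)+O(\eps),\qquad
i\dot z_2=\e^{2it/\eps}\big(\tfrac i5z_0+80\,a_1^2\big)+O(\eps).
\]
By the Arzel\`a--Ascoli theorem, the $z_k$ converge uniformly on $[0,1/2]$ to continuous functions $Z_k$ along a sequence $\eps\to0$. In the integrated equations, the oscillating terms tend to zero by the Riemann--Lebesgue lemma. What remains is
\[
i\dot Z_1=-20\,\bar Z_1Z_2,\qquad i\dot Z_2=20\,Z_1^2,\qquad Z_1(0)=Z_2(0)=\tfrac i{10}.
\]
The unique solution of this system on $[0,1/2)$ is $Z_1=Z_2=i/(10-20t)$. It is unbounded, which is a contradiction. \qed

\end{document}
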